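\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[Lower ball growth and oscillation inequalities]{Lower ball growth and
oscillation inequalities on metric measure spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Mart\'{\i}n proved that a lower bound $\mu(B(x,r))\ge v(r)$ on a metric
measure space is equivalent, up to constants, to pointwise estimates for
$f^{**}-f^{*}$ in terms of averaged differences or of Haj\l asz gradients. We
give a simpler proof of both implications, for the same exponents, growth
functions and moduli of smoothness. The estimates come from rearranging a
pointwise bound for $|f|-f^{*}(t)$. The converse uses one cutoff function and
one value of $t$, chosen by minimizing a volume ratio. The same cutoff gives the
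normed versions of the equivalence without iteration.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\Omega,d,\mu)$ be a metric measure space, and write
\[
h_{\mu}(r):=\inf_{x\in\Omega}\mu(B(x,r)),\qquad r>0.
\]
Haj\l asz \cite{Ha} showed that a power lower bound for the measure of balls
yields Sobolev embeddings. That the embeddings in turn force such a bound was
proved by G\'orka \cite{Go} for doubling measures, and by Alvarado, G\'orka and
Haj\l asz \cite{AGH} without doubling.

Mart\'{\i}n \cite{Ma}, extending his work with Ortiz \cite{MO}, obtained an
equivalence of this kind in which no function norm appears. Let
$O(f,t):=f^{**}(t)-f^{*}(t)$, let $0<p<\infty$ and $p_{0}:=\min\{1,p\}$, and let
$v$ and $\phi$ be admissible functions (see Section~\ref{sec:prelim}). His main
result \cite[Theorems 3 and 4]{Ma} states that $h_{\mu}\ge v$
implies\footnote{We write $a\preceq b$, or $b\succeq a$, if $a\le Cb$ with $C$
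independent of the functions, points and scales involved.}
\begin{align*}
O(|f|^{p_{0}},t)^{1/p_{0}}&\preceq
\bigl([\nabla_{v^{-1}(2t)}^{p}f]^{p}\bigr)^{**}(t)^{1/p},\\
O(|f|^{p_{0}},t)^{1/p_{0}}&\preceq\phi(v^{-1}(t))\,(g^{p})^{**}(t)^{1/p},
\end{align*}
where $\nabla_{r}^{p}f$ is the averaged difference of $f$ and $g$ is a
$\phi$--Haj\l asz gradient. Conversely, each of these inequalities (the second
for concave $\phi$) implies $h_{\mu}\succeq v$. This note gives a simpler proof
of that result.

The proof in \cite{Ma} rests, in both directions, on the identity
$(f^{**})'(t)=-O(f,t)/t$. In the direct part, $f$ is compared with its means over
balls. The Hardy--Littlewood extremal formula then bounds
$f^{**}(t)-f^{**}(2t)$, with separate arguments for $p\le1$ and $p>1$, and the
identity converts this into a bound for the oscillation. In the converse, the
identity is integrated over all small $t$ and combined with an integral estimate
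for admissible functions. The normed converses need a third argument, an infinite
iteration over a sequence of cutoffs.

We replace these steps by two observations. First, $|f|$ exceeds $f^{*}(t)$ only
on a set of measure at most $t$. Hence, if all balls of radius $r$ have measure
at least $2t$, then
\[
|f|\le f^{*}(t)+2^{1/p}\,\nabla_{r}^{p}f ,
\]
and it only remains to rearrange both sides. Second, if $\delta$ minimizes
\[
\frac{\mu(B(x,R+2\delta))}{v(\delta)},\qquad\delta\in\{R,R/2,R/4,\dots\},
\]
then $B(x,R+\delta)$ and $B(x,R+2\delta)$ have comparable measures. The cutoff
between these two balls has oscillation of order one, and a single application
of the hypothesis bounds the minimum from below.

Both observations have antecedents. The part of a ball on which
$|f|\le f^{*}(t)$ was used in \cite[Section 3]{MO}, inside a double integral whose
estimate also required upper bounds for the measure of balls. Choosing a point of
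a ball at which the gradient is small is the basic step in Haj\l asz's embedding
theorem; see \cite{Ha} and \cite[Section 2]{AGH}. Cutoffs on balls whose radii
decrease to a positive limit are iterated in \cite{KMR,AGH,Ma}. Passing to a scale
where the volume doubles, and testing there, is familiar from the proof of
Perelman's noncollapsing theorem; see \cite[Section 13]{KL}. On a manifold such a
scale exists because small balls are almost Euclidean. Here it exists because all
the competing balls contain $B(x,R)$.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} contains the
whole proof of the equivalence. Section~\ref{sec:normed} is a supplement, in which
the same two observations give the normed equivalences
\cite[Theorems 8 and 10]{Ma}, the first without its restriction on the Boyd index.

\section{Preliminaries and notation}\label{sec:prelim}

As in \cite{Ma}, $(\Omega,d)$ is a separable metric space, balls are open, and
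$\mu$ is a nonatomic Borel measure with $\mu(\Omega)=\infty$ and
$0<\mu(B)<\infty$ for every ball $B$. We fix $0<p<\infty$ and put
$p_{0}:=\min\{1,p\}$.

\subsection{Rearrangements}

For measurable $f$ and $t>0$, let
\[
f^{*}(t):=\inf\{\lambda\ge0:\mu\{|f|>\lambda\}\le t\},\qquad
f^{**}(t):=\frac1t\int_{0}^{t}f^{*}(s)\,ds .
\]
The definition gives $(|f|^{\sigma})^{*}=(f^{*})^{\sigma}$ for $\sigma>0$, and
\begin{equation}\label{level}
\mu\{|f|>f^{*}(t)\}\le t .
\end{equation}
It also shows that $|f|\le a+b|h|$ a.e., with constants $a,b\ge0$, implies
$f^{*}\le a+bh^{*}$. We call this step \emph{rearranging}. Since
$a^{p_{0}}-b^{p_{0}}\le(a-b)^{p_{0}}$ for $a\ge b\ge0$, H\"older's inequality
gives, for $f\in L^{p_{0}}+L^{\infty}$,
\begin{equation}\label{osc}
O(|f|^{p_{0}},t)^{1/p_{0}}\le
\left(\frac1t\int_{0}^{t}\bigl(f^{*}(s)-f^{*}(t)\bigr)^{\sigma}ds\right)^{1/\sigma},
\qquad\sigma\ge p_{0}.
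\end{equation}

\subsection{Admissible functions}

Let $\psi:[0,\infty)\to[0,\infty)$ be continuous, increasing, and zero exactly at
$0$. Put $M_{\psi}(\lambda):=\sup_{s>0}\psi(\lambda s)/\psi(s)$. We call $\psi$
\emph{admissible}, and write $\psi\in\mathcal{A}_{0}$, if $M_{\psi}$ is finite and
$\log M_{\psi}(\lambda)/\log\lambda$ has finite positive limits as $\lambda\to0$
and as $\lambda\to\infty$. In particular $M_{\psi}(\lambda)\to0$ as $\lambda\to0$,
so $\psi$ is unbounded. For $a,b>0$ we have
\begin{equation}\label{adm}
a\preceq b\quad\Longleftrightarrow\quad\psi(a)\preceq\psi(b).
\end{equation}
Indeed, $a\le Cb$ gives $\psi(a)\le M_{\psi}(C)\psi(b)$. If $\psi(a)\le C\psi(b)$
and $M_{\psi}(\varepsilon)<1/C$, then $\psi(\varepsilon a)<\psi(b)$, so
$\varepsilon a<b$.

From now on $v,\phi\in\mathcal{A}_{0}$, with $v$ strictly increasing as in
\cite{Ma}, and $\omega:=\phi\circ v^{-1}$.

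\subsection{Averaged differences and Haj\l asz gradients}

The averaged difference of $f$ at scale $r>0$ is
\[
\nabla_{r}^{p}f(x):=\left(\frac{1}{\mu(B(x,r))}\int_{B(x,r)}
|f(x)-f(y)|^{p}\,d\mu(y)\right)^{1/p}\in[0,\infty].
\]
The set $D^{\phi}(f)$ of $\phi$--Haj\l asz gradients consists of the measurable
$g\ge0$ with
\begin{equation}\label{haj}
|f(x)-f(y)|\le\phi(d(x,y))\bigl(g(x)+g(y)\bigr)\qquad\text{for a.e. }x,y\in\Omega .
\end{equation}

\section{Symmetrization inequalities and the growth of balls}\label{sec:main}

We begin with the direct implication, \cite[Theorem 3]{Ma}.

\begin{theorem}\label{direct}
Suppose that $h_{\mu}\ge v$. Let $f\in L^{p_{0}}+L^{\infty}$ and $t>0$.
\begin{enumerate}
\item We have
\[
O(|f|^{p_{0}},t)^{1/p_{0}}\le
2^{1/p}\bigl([\nabla_{v^{-1}(2t)}^{p}f]^{p}\bigr)^{**}(t)^{1/p}.
\]
\item For every $g\in D^{\phi}(f)$,
\[
O(|f|^{p_{0}},t)^{1/p_{0}}\le2\,\omega(3t)\,(g^{p})^{**}(t)^{1/p}
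\preceq\omega(t)\,(g^{p})^{**}(t)^{1/p}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Proof of (i).} Let $r=v^{-1}(2t)$, so that $\mu(B(x,r))\ge2t$ for all $x$.
By \eqref{level}, $|f(y)|\le f^{*}(t)$ on at least half of $B(x,r)$. For these $y$
we have $|f(x)-f(y)|\ge|f(x)|-f^{*}(t)$, and so
\[
|f(x)|\le f^{*}(t)+2^{1/p}\,\nabla_{r}^{p}f(x).
\]
Rearranging,
\begin{equation}\label{key1}
f^{*}(s)-f^{*}(t)\le2^{1/p}\,(\nabla_{r}^{p}f)^{*}(s),\qquad0<s\le t .
\end{equation}
Now apply \eqref{osc} with $\sigma=p$.

\medskip\noindent
\textit{Proof of (ii).} Let $r=v^{-1}(3t)$; we may assume $g^{*}(t)<\infty$. By
\eqref{level}, every ball $B(x,r)$ contains a set of measure at least $t$ on which
both $|f|\le f^{*}(t)$ and $g\le g^{*}(t)$. For a.e.\ $x$, some $y$ in this set
satisfies \eqref{haj}, and so
\[
|f(x)|\le f^{*}(t)+\phi(r)\bigl(g(x)+g^{*}(t)\bigr).
\]
Rearranging, and using $g^{*}(t)\le g^{*}(s)$,
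\begin{equation}\label{key2}
f^{*}(s)-f^{*}(t)\le2\,\omega(3t)\,g^{*}(s),\qquad0<s\le t .
\end{equation}
Again apply \eqref{osc} with $\sigma=p$. Finally, $\omega(3t)\preceq\omega(t)$ by
\eqref{adm}, used for $v$ and then for $\phi$.
\end{proof}

For the converse we need one test function for each ball. Put $D:=M_{v}(2)$.

\begin{lemma}\label{cutoff}
Given $x\in\Omega$ and $R>0$, there are $\delta>0$, a ball $B$ of measure $m$, and
a $\delta^{-1}$-Lipschitz function $u:\Omega\to[0,1]$ vanishing outside $B$, such
that
\begin{gather}
\frac{\mu(B(x,3R))}{v(R)}\ge\frac{m}{v(\delta)},\label{ratio}\\
O(u^{p_{0}},t)\ge\frac{m}{Dt}\qquad\text{for }t\ge m.\label{large}
\end{gather}
\end{lemma}

\begin{proof}
Write $V(s):=\mu(B(x,s))$. As $\delta$ runs through $R,R/2,R/4,\dots$, the quotient
$V(R+2\delta)/v(\delta)$ tends to infinity, because $V(R+2\delta)\ge V(R)>0$. Fix
$\delta$ at which it is smallest, and set
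\[
B:=B(x,R+2\delta),\qquad m:=\mu(B),\qquad
u(y):=\min\left\{1,\frac{(R+2\delta-d(x,y))_{+}}{\delta}\right\}.
\]
Comparing $\delta$ with the competitor $R$ gives \eqref{ratio}. Comparing it with
$\delta/2$ gives
\[
V(R+\delta)\ge m\,\frac{v(\delta/2)}{v(\delta)}\ge\frac mD .
\]
Thus $u=1$ on a set of measure at least $m/D$, while $u^{*}(t)=0$ for $t\ge m$.
This proves \eqref{large}.
\end{proof}

The following is \cite[Theorem 4]{Ma}.

\begin{theorem}\label{converse}
Each of the following conditions implies $h_{\mu}\succeq v$.
\begin{enumerate}
\item For all $f\in L^{p_{0}}+L^{\infty}$ and $t>0$,
\[
O(|f|^{p_{0}},t)^{1/p_{0}}\le
C\bigl([\nabla_{v^{-1}(t)}^{p}f]^{p}\bigr)^{**}(t)^{1/p}.
\]
\item The function $\phi$ is concave and, for all $f\in L^{p_{0}}+L^{\infty}$,
$g\in D^{\phi}(f)$ and $t>0$,
\[
O(|f|^{p_{0}},t)^{1/p_{0}}\le C\,\phi(v^{-1}(t))\,(g^{p})^{**}(t)^{1/p}.
\]
\end{enumerate}
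\end{theorem}

\begin{proof}
Fix $x$ and $R$, and apply the hypothesis with $f=u$ and $t=m$ from
Lemma~\ref{cutoff}. By \eqref{large}, the left-hand side is at least
$D^{-1/p_{0}}$.

In case (i), the Lipschitz bound gives $\nabla_{r}^{p}u\le r/\delta$ for all $r$.
Hence $\delta\preceq v^{-1}(m)$.

In case (ii), since $\phi$ is concave and increasing,
\[
|u(y)-u(z)|\le\min\left\{1,\frac{d(y,z)}{\delta}\right\}
\le\frac{\phi(d(y,z))}{\phi(\delta)} .
\]
As $u$ vanishes outside $B$, we may take $g=\chi_{B}/\phi(\delta)$. Hence
$\phi(\delta)\preceq\phi(v^{-1}(m))$.

In both cases \eqref{adm} gives $v(\delta)\preceq m$. By \eqref{ratio},
$\mu(B(x,3R))\succeq v(R)\succeq v(3R)$, with constants independent of $x$ and $R$.
\end{proof}

\begin{remark}
Theorem~\ref{converse}(i), applied to $v/2$, covers the radius $v^{-1}(2t)$ that
appears in Theorem~\ref{direct}(i). This completes the equivalence stated in the
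introduction. Nonatomicity of $\mu$ has not been used.
\end{remark}

\section{Normed oscillation inequalities}\label{sec:normed}

Let $X$ be a rearrangement-invariant Banach function space on $\Omega$, identified
with its representation on $(0,\infty)$, and let
$\varphi_{X}(t):=\|\chi_{(0,t)}\|_{X}$. We use two standard facts
\cite[Chapters 2 and 3]{BS}:
\begin{equation}\label{ri}
\|h^{*}(\lambda\,\cdot)\|_{X}\le\lambda^{-1}\|h\|_{X}\quad(0<\lambda\le1),
\qquad\varphi_{X}(t)\,h^{**}(t)\le\|h\|_{X}.
\end{equation}
Write $D^{\alpha}$ for $D^{\phi}$ when $\phi(r)=r^{\alpha}$, let $A_{r}h(x)$ be the
mean of $h$ over $B(x,r)$, and put
\[
\|f\|_{\dot M^{\alpha,X}}:=\inf_{g\in D^{\alpha}(f)}\|g\|_{X},\qquad
\|f\|_{\dot{\mathcal B}_{X,q}^{\theta,p}}:=
\Bigl\|r^{-\theta}\|\nabla_{r}^{p}f\|_{X}\Bigr\|_{L^{q}(dr/r)} .
\]
Part (i) below is \cite[Theorem 8]{Ma}, where the upper Boyd index of $X$ is
assumed to be less than $1$. Part (ii) is \cite[Theorem 10]{Ma}.

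\begin{theorem}
Let $Q>0$.
\begin{enumerate}
\item Let $0<\alpha\le1$. Then $h_{\mu}(r)\succeq r^{Q}$ if and only if
\[
\|t^{-\alpha/Q}O(f,t)\|_{X}\preceq\|f\|_{\dot M^{\alpha,X}},\qquad f\in X.
\]
\item Let $0<\theta<1$ and $0<q\le\infty$, and suppose that
$\|(A_{r}|h|^{p})^{1/p}\|_{X}\preceq\|h\|_{X}$ uniformly in $r>0$. Then
$h_{\mu}(r)\succeq r^{Q}$ if and only if
\[
\bigl\|\varphi_{X}(t)\,t^{-\theta/Q}O(|f|^{p_{0}},t)^{1/p_{0}}\bigr\|_{L^{q}(dt/t)}
\preceq\|f\|_{\dot{\mathcal B}_{X,q}^{\theta,p}},\qquad f\in L^{p_{0}}+L^{\infty}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Proof of (i).} Assume $h_{\mu}(r)\ge cr^{Q}$, and let $g\in D^{\alpha}(f)$.
For $0<s<t$, the difference $f^{*}(s)-f^{*}(t)$ is at most the sum of
$f^{*}(2^{-k-1}t)-f^{*}(2^{-k}t)$ over the $k\ge0$ with $2^{-k}t>s$. Averaging in
$s$ and applying \eqref{key2} to each term,
\[
O(f,t)\le\sum_{k\ge0}2^{-k}\bigl(f^{*}(2^{-k-1}t)-f^{*}(2^{-k}t)\bigr)
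\preceq t^{\alpha/Q}\sum_{k\ge0}2^{-k(1+\alpha/Q)}g^{*}(2^{-k-1}t).
\]
By \eqref{ri}, the last sum has norm at most
$2\sum_{k}2^{-k\alpha/Q}\|g\|_{X}\preceq\|g\|_{X}$.

Conversely, take $u$ from Lemma~\ref{cutoff} with $v(r)=r^{Q}$ and $p_{0}=1$. Then
$\delta^{-\alpha}\chi_{B}\in D^{\alpha}(u)$, and $O(u,t)\ge1/(2D)$ on $(m,2m)$. The
inequality therefore gives
\[
m^{-\alpha/Q}\varphi_{X}(m)\preceq\delta^{-\alpha}\varphi_{X}(m).
\]
So $\delta^{Q}\preceq m$, and \eqref{ratio} yields the lower bound.

\medskip\noindent
\textit{Proof of (ii).} Assume $h_{\mu}(r)\ge cr^{Q}$. By \eqref{osc} with
$\sigma=1$, \eqref{key1} and \eqref{ri},
\[
\varphi_{X}(t)\,O(|f|^{p_{0}},t)^{1/p_{0}}\le2^{1/p}\|\nabla_{r}^{p}f\|_{X},
\qquad r=(2t/c)^{1/Q}.
\]
Multiply by $t^{-\theta/Q}$, take the $L^{q}(dt/t)$ quasi-norm, and change
variables.

Conversely, the function $u$ of Lemma~\ref{cutoff}, with $v(r)=r^{Q}$, satisfies
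\[
[\nabla_{r}^{p}u]^{p}\le\min\{1,r/\delta\}^{p}\,(\chi_{B}+A_{r}\chi_{B}).
\]
Hence $\|\nabla_{r}^{p}u\|_{X}\preceq\min\{1,r/\delta\}\,\varphi_{X}(m)$. Since
$0<\theta<1$, it follows that
$\|u\|_{\dot{\mathcal B}_{X,q}^{\theta,p}}\preceq\delta^{-\theta}\varphi_{X}(m)$.
Using \eqref{large} on $(m,2m)$, we obtain
$m^{-\theta/Q}\varphi_{X}(m)\preceq\delta^{-\theta}\varphi_{X}(m)$. Once more
$\delta^{Q}\preceq m$, and \eqref{ratio} applies.
\end{proof}

\end{document}
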